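\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Short proofs for line packings with Heisenberg symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Iverson, Jasper and Mixon about the Heisenberg group over an arbitrary finite abelian group of odd order.
The first says that the action of the symplectic group yields a Gelfand pair. Here, B\'ezout's identity takes the place of a classification of orbits.
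The second produces equiangular tight frames with Heisenberg symmetry. Here, a permutation of matrix entries turns the frame vectors into the symmetric and skew-symmetric parts of matrices with one nonzero row.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We are concerned with arranging $n$ lines through the origin of $\C^d$ so that the smallest angle between them is as large as possible.
An \emph{equiangular tight frame (ETF)} solves this problem whenever one exists, since it attains the Welch bound~\cite{Wel74,SH}.
Many ETFs are group orbits, and orbits of Heisenberg groups have drawn particular interest since Zauner's work in quantum information theory~\cite{Z}.

Iverson, Jasper and Mixon~\cite{IJM} found an infinite family of such orbits in two steps.
Starting from a finite abelian group $A$ of odd order, they first showed that the Heisenberg and symplectic groups over $A$ give rise to a Gelfand pair~\cite[Theorem~5.3]{IJM}; they call this their main result.
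Guided by that pair, they then constructed ETFs of $|A|^2$ vectors in dimensions $|A|(|A|\pm 1)/2$~\cite[Theorem~6.4]{IJM}; this is the result announced in their abstract.
Their proof of the first theorem rests on two classification theorems of Dutta and Prasad~\cite{DP11,DP15}, and their proof of the second on a sequence of trace computations.

We prove both theorems in full generality, each from one elementary observation.
For the first, the integer vectors $(x,y)$ and $(x,-y)$ are related by an integer matrix of determinant one.
For the second, a row and a column of a matrix share exactly one entry.
Beyond linear algebra, the proofs use only B\'ezout's identity, the decomposition of $A$ into cyclic groups, and the orthogonality of the characters of $A$.
Both observations have precedents in this subject, which we describe after the statement of each theorem.

Section~\ref{sec:pre} fixes terminology.
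Section~\ref{sec:gp} treats the Gelfand pair, and notes that an abelian subgroup of the symplectic group already suffices.
Section~\ref{sec:etf} treats the ETFs.

\section{Preliminaries} \label{sec:pre}

Little more than the definitions will be needed. Further background can be found in~\cite{SH,CSST}.

\subsection{Frames}
A finite sequence $\{\phi_j\}$ in a Hilbert space $\cH$ is a \emph{tight frame} for $\cH$, with constant $c>0$, if
\[ \sum_j |\langle \psi,\phi_j\rangle|^2 = c\Norm{\psi}^2 \qquad (\psi\in\cH). \]
It is an ETF if, in addition, its vectors share a nonzero norm and $|\langle\phi_i,\phi_j\rangle|$ is the same for all $i\neq j$.
A \emph{projective reduction} of a sequence is obtained by grouping together vectors that differ by unimodular factors and keeping one from each group.
Inner products are linear in the first argument.

\subsection{Gelfand pairs} \label{subsec:gp}
Let $S$ be a subgroup of a finite group $G$.
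A complex matrix $M$ indexed by $G/S$ is \emph{$G$-stable} if $M_{gx,gy}=M_{x,y}$ for all $g\in G$ and $x,y\in G/S$.
These matrices form an algebra, and $(G,S)$ is a \emph{Gelfand pair} if that algebra is commutative.

When $G=H\rtimes S$, we may identify $G/S$ with $H$, on which $H$ acts by left multiplication and $S$ by automorphisms.
The $G$-stable matrices are then exactly those of the form $M_{g,h}=f(g^{-1}h)$, where $f$ lies in the space $L^2(H)^S$ of functions constant on $S$-orbits.
Reading off the row indexed by $1_H$ shows that the matrix product corresponds to the convolution
\[ (f_1*f_2)(x)=\sum_{gh=x}f_1(g)f_2(h) \qquad (x\in H). \]
Hence $L^2(H)^S$ is closed under convolution, and $(H\rtimes S,S)$ is a Gelfand pair if and only if $L^2(H)^S$ is commutative.

\section{A Gelfand pair from B\'ezout's identity} \label{sec:gp}

From now on, $A$ is a finite abelian group of odd order and $\hat A$ is its group of characters, both written additively.
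Every character takes values in the group $C$ of complex roots of unity whose order divides the exponent of $A$.
Since $|A|$ and $|C|$ are odd, each $a\in A$ has a unique half $a/2\in A$, and each $z\in C$ has a unique square root $z^{1/2}\in C$.

\begin{defn}
Put $K=A\times\hat A$, and for $u=(a,\alpha)$ and $v=(b,\beta)$ in $K$, put
\[ [u,v]=\alpha(b)\overline{\beta(a)}. \]
The \emph{Heisenberg group} is $H=K\times C$ with the product
\[ (u,z)(v,w)=\bigl(u+v,\,zw[u,v]^{1/2}\bigr). \]
The \emph{symplectic group} $\Sp(K)$ consists of the automorphisms of $K$ that preserve $[\cdot,\cdot]$.
Each $\sigma\in\Sp(K)$ acts on $H$ as the automorphism $(u,z)\mapsto(\sigma(u),z)$.
\end{defn}

\begin{theorem}[{\cite[Theorem~5.3]{IJM}}] \label{thm:gp}
The pair $(H\rtimes\Sp(K),\Sp(K))$ is a Gelfand pair.
\end{theorem}

The case of finite fields is due to Benson and Ratcliff~\cite{BR08}.
Our argument is an instance of Gelfand's classical trick~\cite{CSST}, applied to a change of sign in one coordinate of $K$.
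Such a sign change also drives the proof in~\cite{IJM}, where the difficulty is to show that it preserves every $\Sp(K)$-orbit.
That is done there by splitting $K$ into primary components and comparing the classifications of $\Aut(K)$-orbits and $\Sp(K)$-orbits by order ideals in a poset~\cite{DP11,DP15}.
The next lemma gets there directly, by moving each point into $A\times\{0\}$.
For $p$-groups, Dutta and Prasad make this move as the opening step of their classification~\cite[proof of Theorem~4.5]{DP15}.
Our point is that no further step is required.

\begin{lemma} \label{lem:sign}
For every $(a,\alpha)\in K$, the points $(a,\alpha)$ and $(a,-\alpha)$ lie in the same $\Sp(K)$-orbit.
\end{lemma}

\begin{proof}
First let $A=\Z_n$ and $\zeta=e^{2\pi i/n}$.
Identifying $y\in\Z_n$ with the character $x\mapsto\zeta^{xy}$, we have $K=\Z_n^2$ and $[(x,y),(x',y')]=\zeta^{x'y-xy'}$.
Thus every $2\times 2$ integer matrix of determinant one acts as an element of $\Sp(K)$.
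Represent $(a,\alpha)$ by a pair of positive integers, write this pair as $(dp,dq)$ with $p$ and $q$ coprime, and choose integers $r,s$ with $ps-qr=1$. Then
\[
\begin{bmatrix} p & r\\ q & s\end{bmatrix}
\begin{bmatrix} d\\ 0\end{bmatrix}
=\begin{bmatrix} dp\\ dq\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix} p & -r\\ -q & s\end{bmatrix}
\begin{bmatrix} d\\ 0\end{bmatrix}
=\begin{bmatrix} dp\\ -dq\end{bmatrix}.
\]
Both matrices have determinant one, so both points lie in the orbit of $(d,0)$.

In general, $A$ is a product of cyclic groups $A_j$.
Then $K$ is the product of the groups $A_j\times\hat A_j$, and $[\cdot,\cdot]$ is the product of their forms, so we may apply the cyclic case in each factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Define an involution of $H$ by $\theta(a,\alpha,z)=(a,-\alpha,z)$.
Negating $\alpha$ and $\beta$ turns $[u,v]$ into $[v,u]$, so $\theta(gh)=\theta(h)\theta(g)$ for all $g,h\in H$.
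Composition with $\theta$ therefore reverses convolution.
By Lemma~\ref{lem:sign}, it also fixes every function in $L^2(H)^{\Sp(K)}$.
If $f_1$ and $f_2$ belong to this algebra, then so does $f_1*f_2$, and
\[ f_1*f_2=(f_1*f_2)\circ\theta=(f_2\circ\theta)*(f_1\circ\theta)=f_2*f_1. \qedhere \]
\end{proof}

\begin{rem}
The same method gives more: $(H\rtimes S,S)$ is a Gelfand pair for an \emph{abelian} subgroup $S$ of $\Sp(K)$, modeled on the finite unitary groups used in~\cite{BR08}.
By the Chinese remainder theorem, there is an integer $t$ that is a nonsquare modulo every prime dividing $|A|$.
For each cyclic factor $\Z_n$ of $A$, the matrices
\[ m(p,q)=\begin{bmatrix} p & tq\\ q & p\end{bmatrix} \qquad (p,q\in\Z_n) \]
form a commutative ring, and those of determinant one form an abelian group.
Let $S$ be the product of these groups.
If $p$ and $q$ are coprime integers, then $\det m(p,\pm q)=p^2-tq^2$ is a unit modulo $n$, by the choice of $t$.
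So $m(p,-q)\,m(p,q)^{-1}$ lies in our ring, has determinant one, and sends $(dp,dq)$ to $(dp,-dq)$.
Lemma~\ref{lem:sign} thus holds with $S$ in place of $\Sp(K)$, and the proof of Theorem~\ref{thm:gp} applies unchanged.
\end{rem}

\section{ETFs from symmetric and skew-symmetric matrices} \label{sec:etf}

Fix any automorphism $\gamma$ of $C$.
We identify operators on $L^2(A)$ with their matrices in the basis of point masses $\delta_a$.
They form a Hilbert space $\HS$ with the inner product
\[ \langle M,N\rangle=\tr(MN^*)=\sum_{x,y\in A}M_{x,y}\overline{N_{x,y}}. \]

\begin{defn}
The \emph{Schr\"odinger representation} $\pi$ of $H$ on $L^2(A)$ is given by
\begin{equation} \label{eq:pi}
[\pi(a,\alpha,z)f](x)=\gamma\bigl(z\,\alpha(x-a/2)\bigr)f(x-a) \qquad (f\in L^2(A),\ x\in A).
\end{equation}
We let $H$ act on $\HS$ by $\rho(h)T=\pi(h)T$.
\end{defn}

Both $\pi$ and $\rho$ are unitary representations.
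Indeed, $\pi(h)$ is a translation followed by multiplication by a unimodular function, and for $g=(a,\alpha,z)$ and $h=(b,\beta,w)$, each of $\pi(g)\pi(h)$ and $\pi(gh)$ sends $f$ to the function
\[ x\mapsto\gamma\bigl(zw\,\alpha(x-a/2)\,\beta(x-a-b/2)\bigr)f(x-a-b). \]

Let $(Rf)(x)=f(-x)$, so that $P_\pm=\frac12(I\pm R)$ are the projections onto the even and odd functions, and consider the $\rho$-invariant subspaces
\[ \cH_\pm=\{T\in\HS : TP_\pm=T\}. \]
(The subscripts $+$ and $-$ are written $E$ and $O$ in~\cite{IJM}.)
If $A$ is trivial, then $\cH_+$ is spanned by the unit vector $P_+$ and $\cH_-=\{0\}$, so there is nothing to prove.
We therefore take $|A|\geq 3$.

\begin{theorem}[{\cite[Theorem~6.4]{IJM}}] \label{thm:etf}
For either sign, $\Phi_\pm=\{\rho(u,1)P_\pm\}_{u\in K}$ is a projective reduction of $\{\rho(h)P_\pm\}_{h\in H}$.
It is an ETF with frame constant $|A|$ for the space $\cH_\pm$, whose dimension is $|A|(|A|\pm1)/2$.
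Its inner products are
\begin{equation} \label{eq:gram}
\langle\rho(u,1)P_\pm,\,\rho(v,1)P_\pm\rangle=
\begin{cases}
\frac12(|A|\pm1), & \text{if }u=v;\\[2pt]
\pm\frac12\gamma\bigl([u,v]^{1/2}\bigr), & \text{if }u\neq v.
\end{cases}
\end{equation}
\end{theorem}

The idea of obtaining equiangularity from supports that meet in one point goes back to Goethals and Seidel~\cite{GS}.
It underlies the Steiner ETFs of Fickus, Mixon and Tremain~\cite{FMT}, and it is closely related to Sz\"oll\H{o}si's self-adjoint complex Hadamard matrices of square order~\cite{Sz}.
The nearest work to ours is that of Bodmann and King~\cite{BK}.
Using coordinates from a cyclic decomposition of $A$, they build a Heisenberg orbit in dimension $|A|(|A|-1)/2$ that is a Steiner ETF and gives the same configuration of lines as $\Phi_-$; see also~\cite{King}.
The proof below reaches such a sparse form with one substitution, a finite version of the change of variables in the Wigner transform~\cite{Fol}.
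It handles both signs together, and it needs no block design, no trace computation, and no rephasing of the vectors.

\begin{proof}[Proof of Theorem~\ref{thm:etf}]
Define $U\colon\HS\to\HS$ by
\[ (UT)_{x,y}=T_{y+x,\,y-x} \qquad (x,y\in A). \]
Since $|A|$ is odd, $U$ permutes matrix entries, and so it is unitary.
Right multiplication by $R$ negates the column index, so $U(TR)=(UT)^\top$.
Hence
\[ U(TP_\pm)=Q_\pm(UT), \qquad\text{where}\quad Q_\pm M=\tfrac12(M\pm M^\top). \]
Here $Q_+$ and $Q_-$ are the orthogonal projections onto the symmetric and skew-symmetric matrices.
Thus $U$ maps $\cH_\pm$ onto the range of $Q_\pm$, which has dimension $|A|(|A|\pm1)/2$, and it maps $\rho(u,1)P_\pm$ to $Q_\pm B_u$, where $B_u=U(\pi(u,1))$.

Let $u=(a,\alpha)$ and $v=(b,\beta)$. By~\eqref{eq:pi},
\[ (B_u)_{x,y}=\gamma\bigl(\alpha(y+x-a/2)\bigr)\,\delta_a(2x)=\delta_{a/2}(x)\,\gamma(\alpha(y)). \]
In words, $B_u$ has the character $\gamma\circ\alpha$ in row $a/2$ and zeros elsewhere.
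Distinct characters are orthogonal, so the $|A|^2$ matrices $B_u$ form an orthogonal basis of $\HS$ with $\Norm{B_u}^2=|A|$.
This gives tightness: for $M$ in the range of $Q_\pm$,
\[ \sum_{u\in K}|\langle M,Q_\pm B_u\rangle|^2=\sum_{u\in K}|\langle M,B_u\rangle|^2=|A|\Norm{M}^2. \]
Next, $B_u^\top$ is supported on column $a/2$ and $B_v$ on row $b/2$, so only the $(b/2,a/2)$ entry contributes to their inner product:
\[ \langle B_u^\top,B_v\rangle=\gamma(\alpha(b/2))\,\overline{\gamma(\beta(a/2))}=\gamma\bigl([u,v]^{1/2}\bigr). \]
This gives~\eqref{eq:gram}, and with it equiangularity, because
\[ \langle Q_\pm B_u,Q_\pm B_v\rangle=\langle Q_\pm B_u,B_v\rangle=\tfrac12\langle B_u,B_v\rangle\pm\tfrac12\langle B_u^\top,B_v\rangle. \]

Finally, $\rho(u,z)P_\pm=\gamma(z)\,\rho(u,1)P_\pm$, while no two vectors of $\Phi_\pm$ are parallel, since $\frac12<\frac12(|A|\pm1)$ in~\eqref{eq:gram}.
So $\Phi_\pm$ is a projective reduction of the full orbit.
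\end{proof}

\begin{rem}
The two proofs are independent, but the link between the theorems can be read from~\eqref{eq:gram}.
The Gram matrix of $\{\rho(h)P_\pm\}_{h\in H}$ is $H$-stable because $\rho$ is unitary, and it is $\Sp(K)$-stable because $\Sp(K)$ preserves the right side of~\eqref{eq:gram}.
It therefore belongs to the commutative algebra of Theorem~\ref{thm:gp}, which is where Iverson, Jasper and Mixon found it.
\end{rem}

\end{document}
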